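\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Od}{\Omega^{\delta}}

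\begin{document}

\title[Massive FK-Ising Observables: a Short Proof]{A Short Proof of Convergence of the Massive FK-Ising Fermionic Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~C.~Park's theorems that the 2- and 4-point fermionic observables of the isoradial FK-Ising model, and with them the 4-point crossing probability, converge in the massive scaling limit on every bounded simply connected domain.

The discrete estimates all start from Wirtinger's inequality, applied around a single vertex. In the continuum, Schwarz reflection shows that the square of the holomorphic part of any limit is a rational function on the half-plane, and this identifies both limits at once. The proof needs no massive Cauchy kernel, no crossing estimate and no analysis of level lines.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{FK-Ising model} is the random cluster model with cluster weight $2$. Its critical scaling limit in the plane is understood through the \emph{fermionic observables} of Smirnov \cite{Smi}, which satisfy a discrete Cauchy--Riemann relation called \emph{s-holomorphicity}. Chelkak and Smirnov \cite{CS12} proved on isoradial lattices that two such observables have conformally covariant limits. The 2-point observable is a martingale for the interface, and the 4-point observable determines a crossing probability.

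If the weights are moved away from criticality at the rate of the mesh size, the observables become \emph{massive} s-holomorphic \cite{MS,BD,DGP}. Park \cite[Theorems 1.1 and 1.2]{Par} proved that both still converge, with no assumption on the boundary of the domain. His 2-point theorem is an input to the recent preprint \cite{OAI} on convergence of the interface to massive $SLE(16/3)$. The purpose of this paper is to give a simpler proof of both theorems.

\subsection{Discrete Setting}

\subsubsection*{Lattice and Domains}
For each mesh size $\delta$ we are given a tiling of $\C$ by rhombi of side $\delta$, whose vertices are alternately \emph{primal} and \emph{dual}. A rhombus is identified with its centre $z$, and its diagonals are a primal and a dual \emph{edge}. Its half-angle $\bar\theta_z$ at the primal vertices lies in $[\eta,\frac\pi2-\eta]$ for a fixed $\eta>0$. A side $\xi=\langle uw\rangle$, with $u$ primal and $w$ dual, is called a \emph{corner} and has direction $\nu_\xi:=(w-u)/\delta$.

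A discrete domain $\Od$ is a bounded simply connected open polygon. In the 2-point case its boundary consists, counterclockwise, of a corner $a^\delta$, a \emph{free} arc $(a^\delta b^\delta)$ of dual edges, a corner $b^\delta$, and a \emph{wired} arc $(b^\delta a^\delta)$ of primal edges. In the 4-point case four corners separate the free arcs $(a^\delta b^\delta),(c^\delta d^\delta)$ from the wired arcs $(b^\delta c^\delta),(d^\delta a^\delta)$. Thus $\Od$ is tiled by full rhombi and by one \emph{half-rhombus} for each boundary edge.

Boundary points always mean prime ends. We fix a bounded simply connected domain $\Omega$ with distinct marked points $a,b$ or $a,b,c,d$, and assume Carath\'eodory convergence. This means that some conformal maps $\varphi_\delta:\mathbb D\to\Od$ converge locally uniformly to a conformal map onto $\Omega$, and the preimages of the marked corners converge to those of the marked points.

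\subsubsection*{Weights and the Model}
The Z-invariant weights are given by the angles $\hat\theta_z:=\operatorname{am}(2K\bar\theta_z/\pi\,|\,k)$, and the massive limit is the regime in which the nome $q$ of the modulus $k$ satisfies $q/\delta\to m/2$. By the Fourier series of the Jacobi amplitude \cite[\S22.16]{DLMF},
\begin{equation}\label{eq:theta}
\hat\theta_z=\bar\theta_z+m\delta\sin2\bar\theta_z+o(\delta)\quad\text{uniformly in }z.
\end{equation}
We use nothing else about the weights, and $m$ may be any real number.

A configuration is a set $E$ of full rhombi, whose primal edges are declared open. In the other full rhombi the dual edge is open, and the boundary edges are open as well. The primal and dual clusters are separated by curves that cross the corners orthogonally. These are closed loops, together with one or two \emph{interfaces} joining marked corners. The model is
\[
\mathbb P(E)\propto\sqrt2^{\,\#\mathrm{loops}(E)}\prod_{z\in E}\sin\frac{\hat\theta_z}2\prod_{z\notin E}\sin\Big(\frac\pi4-\frac{\hat\theta_z}2\Big).
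\]
In the 4-point case, $\rP^\delta$ denotes the probability that open primal edges join the two wired arcs. The observables $F^\delta$, each defined up to a global sign, are recalled in Section \ref{sec:obs}.

\subsection{Statement of the Theorems}

A continuous function $f$ on $\Omega$ is \emph{massive holomorphic} if
\[
\db f+im\bar f=0
\]
in the sense of distributions. Then $\Delta f=4m^2f$, so $f$ is smooth. Since $\db f^2=-2im|f|^2$ is imaginary, the \emph{square integral} $h:=\im\int f^2dz$ is well defined up to an additive constant, and
\begin{equation}\label{eq:pde}
\Delta h=-4m|\nabla h|.
\end{equation}
Suppose that $h$ extends continuously to an open boundary arc $S$, with a constant value $h(S)$. We say that $h$ satisfies the \emph{sign condition} on $S$ if each point of $S$ is a limit of points of $\Omega$ where $h\ge h(S)$, for $S$ free, or where $h\le h(S)$, for $S$ wired.

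A \emph{continuum observable} is a massive holomorphic function with a bounded square integral that takes the following boundary values continuously, and satisfies the sign condition on every free and wired arc:
\begin{equation}\label{eq:bv}
\begin{aligned}
&\text{2-point case:}&&h=0\text{ on }(ab),\quad h=1\text{ on }(ba);\\
&\text{4-point case:}&&h=0\text{ on }(ab),\quad h=1\text{ on }(bc),\quad h=\varkappa\text{ on }(ca).
\end{aligned}
\end{equation}
The constant $\varkappa$ is not prescribed.

In the 2-point case, let $\Phi$ map $\Omega$ conformally onto the strip $\R\times(0,1)$, with $a,b$ sent to $-\infty,+\infty$. In the 4-point case, let $\Phi$ map $\Omega$ onto this strip minus a horizontal half-line going to $-\infty$, with $(ab)$ and $(bc)$ sent to the bottom and top sides and $d$ to the tip of the slit. The limit at criticality is $(\Phi')^{1/2}$ \cite{CS12}. The massive limit will have the form
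\begin{equation}\label{eq:fact}
f=e^{s}\,(\Phi')^{1/2},\qquad\nabla s\in L^2(\Omega),\quad s\text{ real on }\partial\Omega,
\end{equation}
where the last condition refers to the Sobolev trace after uniformisation.

\begin{thm}\label{thm:2}
The domain $(\Omega,a,b)$ has exactly one continuum observable $f$ up to sign, and $f$ has the form \eqref{eq:fact}. With a suitable choice of signs, the 2-point observables $F^\delta$ converge to $f$ uniformly on compact subsets of $\Omega$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:limit}, every sequence $\delta\downarrow0$ has a subsequence along which $F^\delta$ converges to a continuum observable. By Proposition \ref{prop:unique} there are only two of these, $\pm f$, and they have the form \eqref{eq:fact}. Fix $z_0$ with $f(z_0)\ne0$, and choose the signs so that $\re(F^\delta\bar f)\ge0$ at a rhombus containing $z_0$.
\end{proof}

For $\rP\in[0,1]$ and $\rQ:=1-\rP$, put
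\[
\varkappa(\rP):=\bigg[\frac{\rP^2+\sqrt2\,\rP\rQ}{\rP^2+\sqrt2\,\rP\rQ+\rQ^2}\bigg]^2 .
\]
This is an increasing homeomorphism of $[0,1]$.

\begin{thm}\label{thm:4}
The same statements hold for $(\Omega,a,b,c,d)$ and the 4-point observables. In particular, only one value $\varkappa=\varkappa_m$ is possible in \eqref{eq:bv}. It lies in $(0,1)$, and $\rP^\delta$ converges to the number $\rp_m\in(0,1)$ determined by $\varkappa(\rp_m)=\varkappa_m$.
\end{thm}

\begin{proof}
The preceding proof applies unchanged. Proposition \ref{prop:limit} also gives $\varkappa(\rP^\delta)\to\varkappa_m\in(0,1)$.
\end{proof}

These are the limits of \cite[Definitions 5.2 and 5.5]{Par}. The sign condition is the one in $(rh)_h$ there. Formula \eqref{eq:fact} says that the holomorphic part of $f$ is a real multiple of the critical observable, which implies the condition $(rh)_f$. Conversely, Lemma \ref{lem:liouville} shows that \eqref{eq:fact} and the boundary values $0$ and $1$ already determine $\pm f$. We do not revisit the applications in \cite{Par} to crossing bounds and the characteristic length.

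\subsubsection*{Relation to Earlier Work}
The square integral is due to Smirnov \cite{Smi}. Its sub- and superharmonicity on isoradial lattices, the modification of the Laplacian at the boundary, and the 4-point combinatorics come from \cite{CS12}. From \cite{Par} we keep the general plan of compactness followed by identification, the idea of squaring the discrete square integral to absorb the mass, and the use of the similarity principle \cite{Bers,BBC} with an exponent that is real on the boundary. Three steps are done differently.

\emph{Compactness.} In \cite{Par} this rests on a massive discrete Cauchy kernel, built from elliptic functions in \cite{CIM}, and on its asymptotics. Another route uses the regularity theory of s-embeddings \cite{Che,CIM}. We observe instead that the quadratic form which makes the square integral subharmonic is also a discrete Jacobian of $F^\delta$, and that it dominates the squared gradient. H\"older continuity then follows as for quasiregular maps \cite{Mor}, by hole filling \cite{Wid}.

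\emph{Uniqueness.} The 2-point limit is identified in \cite{Par} by a Green potential estimate, a comparison principle, and the existence and Fatou theorems of \cite{BBC}. The 4-point case is reduced to it by showing that a level line of $h$ cuts $\Omega$ into two 2-point domains. We replace all of this by one reflection argument, Proposition \ref{prop:reflect}, and Liouville's theorem.

\emph{The sign condition.} In \cite{CS12,Par} this is carried to the limit by a discrete Green formula and harmonic measure estimates near the rough boundary. Here it follows from the maximum principle and linearity, by comparing phases with a second observable. A related device, a mixed primitive taken against an FK observable, has been used to define boundary conditions in rough domains; see \cite{Mah} and the references there.

Chelkak \cite{Che} suggested an alternative treatment of the 2-point boundary values, based on crossing estimates; see also \cite{Par25}. The preprint \cite{OAI} has a short probabilistic proof of uniqueness for the 2-point Dirichlet problem for \eqref{eq:pde}, but takes the convergence from \cite{Par}.

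Apart from textbook analysis, we quote only one result: an annulus estimate for the massless random walk \cite{CS11}, stated in Section \ref{sec:boundary}.

\subsection{Structure of the Paper}
Section \ref{sec:obs} recalls the observables and their square integrals. Section \ref{sec:cont} contains the continuum analysis and Section \ref{sec:reg} the discrete estimates; the two are independent. Section \ref{sec:id} combines them. Throughout, $\rc$ and $\rC$ are positive constants that do not depend on $\delta$ and may change from line to line, and $\delta$ is small.

\section{Massive S-Holomorphic Observables}\label{sec:obs}

\subsection{Fermionic Observables}

In the 2-point case, let $\gamma$ be the interface run from $b^\delta$, and let $\mathrm w(\xi)$ be its total turning between $b^\delta$ and $\xi$. The \emph{2-point observable} is defined on corners by\footnote{The constant phase is the one required by the projection relation of \cite[Proposition 2.2]{Par}. As noted in \cite{OAI}, the factor $i$ is missing from \cite[(2.1)]{Par}.}
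\begin{equation}\label{eq:obs}
F^\delta(\xi):=(2i\delta\nu_{b^\delta})^{-1/2}\,\mathbb E\big[\mathbf 1_{\xi\in\gamma}\,e^{-i\mathrm w(\xi)/2}\big].
\end{equation}

In the 4-point case, write $\rP=\rP^\delta$ and $\rQ=1-\rP$. Join $a^\delta$ to $d^\delta$ by a curve running just outside the arc $(d^\delta a^\delta)$. This leaves a single interface, from $b^\delta$ to $c^\delta$. Configurations without a primal crossing gain a loop, and we multiply their weight by $\sqrt2$. Let $F^\delta_\rp$ be given by \eqref{eq:obs} in this model. Define $F^\delta_\rd$ likewise by joining $c^\delta$ to $d^\delta$ outside $(c^\delta d^\delta)$; now the interface ends at $a^\delta$, and configurations with a crossing gain a loop. Using the same square root in both, the \emph{4-point observable} is
\begin{equation}\label{eq:obs4}
F^\delta:=\frac{\rP(\sqrt2\,\rP+\rQ)F^\delta_\rd+\rQ(\rP+\sqrt2\,\rQ)F^\delta_\rp}{\rP(\sqrt2\,\rP+\rQ)+\rQ(\rP+\sqrt2\,\rQ)}.
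\end{equation}

For a side $\xi$ of a rhombus $z$, let $\hat\nu_{\xi,z}$ be the direction that $\xi$ takes when the half-angle of $z$ is changed to $\hat\theta_z$ and the directions of the diagonals are kept.

\begin{defn}
A function $F$ on the corners and full rhombi of $\Od$ is \emph{admissible} if
\begin{align}
(i\nu_\xi)^{1/2}F(\xi)&=\re\big[(i\hat\nu_{\xi,z})^{1/2}F(z)\big]&&\text{for each side $\xi$ of a full rhombus $z$},\label{eq:shol}\\
(i\nu_\xi)^{1/2}F(\xi)&=(i\nu_{\xi'})^{1/2}F(\xi')\in\R&&\text{for the two corners $\xi,\xi'$ of a half-rhombus}.\label{eq:half}
\end{align}
In each equation the two square roots are chosen to make an acute angle.
\end{defn}

Equation \eqref{eq:shol} is massive s-holomorphicity. Admissible functions form a real vector space. The next lemma is the computation of \cite{Smi,CS12}, which is valid for any weights. It provides the values $F^\delta(z)$ to which the theorems refer.

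\begin{lem}
Each of the observables above extends uniquely to an admissible function.
\end{lem}

\begin{proof}
It suffices to treat \eqref{eq:obs}. Since $e^{i\mathrm w(\xi)}=\nu_\xi/\nu_{b^\delta}$, the number $(i\nu_\xi)^{1/2}F(\xi)$ is real. The interface crosses the two corners of a half-rhombus consecutively or not at all, which gives \eqref{eq:half}.

At a full rhombus $z$, consider the values $(\hat\nu_{\xi,z}/\nu_\xi)^{-1/2}F(\xi)$. They are obtained by measuring the turning as if $z$ had half-angle $\hat\theta=\hat\theta_z$. At opposite sides they lie on orthogonal lines. Hence \eqref{eq:shol} says that the two sums over pairs of opposite sides agree, and that $F(z)$ is their common value.

Pair the configurations that differ only at $z$. If $\gamma$ meets $z$, it passes through $z$ twice in one configuration and once in the other, which has one more loop. Suppose that it passes twice when $z\notin E$; the other case is symmetric. With $\omega:=\frac\pi4-\frac{\hat\theta}2$, the two weights are proportional to $\sin\omega$ and $\sqrt2\sin\frac{\hat\theta}2=\cos\omega-\sin\omega$. Up to a common factor, the pair contributes
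\[
\cos\omega,\qquad e^{i\hat\theta}\sin\omega,\qquad-i\sin\omega,\qquad-ie^{i\hat\theta}\cos\omega
\]
to the four sides, listed in the order of the double passage. The first and third terms add up to $e^{-i\omega}$, and so do the second and fourth.
\end{proof}

\subsection{Integral of the Square and Its Boundary Values}

The \emph{square integral} $H$ of an admissible $F$ is defined on the vertices of $\Od$ and its boundary by
\begin{equation}\label{eq:H}
H(u)-H(w)=2\delta|F(\langle uw\rangle)|^2\qquad(u\text{ primal},\ w\text{ dual}).
\end{equation}
This is consistent, because \eqref{eq:shol} gives
\begin{equation}\label{eq:pyth}
|F(\xi)|^2+|F(\xi')|^2=|F(z)|^2\quad\text{for opposite sides $\xi,\xi'$ of $z$}.
\end{equation}
By \eqref{eq:half}, $H$ is constant on each free or wired arc. We normalise it to vanish on $(a^\delta b^\delta)$.

\begin{lem}\label{lem:bv}
The square integral of the 2-point observable equals $1$ on $(b^\delta a^\delta)$. In the 4-point case the boundary values are as follows, where each $*$ lies in $[0,1]$:
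\[
\begin{array}{c|cccc}
&(a^\delta b^\delta)&(b^\delta c^\delta)&(c^\delta d^\delta)&(d^\delta a^\delta)\\\hline
F^\delta_\rp&0&1&0&*\\
F^\delta_\rd&0&1&*&1\\
F^\delta&0&1&\varkappa(\rP^\delta)&\varkappa(\rP^\delta)
\end{array}
\]
\end{lem}

\begin{proof}
The turning up to a marked corner is deterministic. For \eqref{eq:obs}, the jump of $H$ at such a corner is therefore the square of the probability that $\gamma$ visits it. This gives everything except the last row.

The turning up to $a^\delta$ is determined by the arc $(a^\delta b^\delta)$, so it is the same in the two auxiliary models. The probability of a visit is $1$ for $F^\delta_\rd$ and $\rP/(\rP+\sqrt2\,\rQ)$ for $F^\delta_\rp$. By \eqref{eq:obs4}, the jump for $F^\delta$ at $a^\delta$ is $\varkappa(\rP)$. In the same way the jump at $c^\delta$ is $\varkappa(\rQ)=1-\varkappa(\rP)$, and the jump at $b^\delta$ is $1$.
\end{proof}

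\section{Massive Holomorphic Functions}\label{sec:cont}

\subsection{Pullback and Factorisation}

Let $\varphi:\HH\to\Omega$ be conformal, and write $z=x+iy$. The \emph{pullback} of a massive holomorphic function $f$ is $g:=(f\circ\varphi)(\varphi')^{1/2}$. We keep the letter $h$ for $h\circ\varphi$, and identify prime ends with their preimages. With $\rho:=|m\varphi'|$,
\begin{equation}\label{eq:pb}
|\db g|=\rho|g|,\qquad g^2=h_y+ih_x,\qquad|\Delta h|=4\rho|\nabla h|.
\end{equation}
Since $\Omega$ has finite area, $\rho\in L^2(\HH)$. The mean value inequality for $|\varphi'|^2$ gives
\begin{equation}\label{eq:eps}
y\rho(x+iy)\le\varepsilon(y):=\|\rho\|_{L^2(\R\times(0,2y))}.
\end{equation}
The function $\varepsilon$ is bounded and tends to $0$ as $y\downarrow0$. This is all we need to know about $\Omega$.

Call a function $s$ on $\C$ \emph{symmetric} if $s(\bar z)=\overline{s(z)}$. Let $\cS$ be the space of symmetric $s\in W^{1,2}_{\mathrm{loc}}(\C)$ with $\nabla s\in L^2(\C)$. These are the symmetric $W^{1,2}$ functions on the Riemann sphere, so $\cS$ is invariant under the change of variable $z\mapsto-1/z$. Their restrictions to $\HH$ are exactly the functions with finite energy and real trace, as in \eqref{eq:fact}. We use two standard facts about $s\in\cS$.
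\begin{itemize}
\item By Trudinger's inequality \cite[Theorem 7.15]{GT}, $e^{|s|}\in L^p_{\mathrm{loc}}$ for every $p<\infty$. Consequently $e^s\in W^{1,1}_{\mathrm{loc}}$.
\item The function $s$ is absolutely continuous on almost every vertical line \cite[\S4.9]{EG}. So $s(x):=\lim_{y\to0}s(x+iy)$ exists for almost every $x\in\R$, and it is real by symmetry.
\end{itemize}

The next two lemmas are forms of the similarity principle \cite{Bers,BBC}. We include their proofs.

\begin{lem}\label{lem:sim}
If $\alpha\in L^2(\C)$ is symmetric, then
\begin{equation}\label{eq:cauchy}
s(z):=\frac1\pi\iint_\C\alpha(\zeta)\Big(\frac1{z-\zeta}+\frac{\mathbf 1_{|\zeta|>1}}\zeta\Big)d^2\zeta
\end{equation}
belongs to $\cS$, and $\db s=\alpha$. For any $s\in\cS$, if $w\in L^3_{\mathrm{loc}}(U)$ solves $\db w=(\db s)w$ in distributions on an open set $U\subset\C$, then $e^{-s}w$ is holomorphic in $U$.
\end{lem}

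\begin{proof}
The function \eqref{eq:cauchy} is a Cauchy transform, so $\db s=\alpha$ and $\partial s$ is the Beurling transform of $\alpha$, which is in $L^2$. For the second claim, let $s_n$ be mollifications of $s$. By Jensen's inequality, $e^{-s_n}$ is bounded in every $L^p_{\mathrm{loc}}$, and hence converges there to $e^{-s}$. By H\"older's inequality with exponents $6,3,2$,
\[
\db(e^{-s_n}w)=e^{-s_n}\,w\,(\db s-\db s_n)\to0\quad\text{in }L^1_{\mathrm{loc}}(U).
\]
Weyl's lemma concludes the proof.
\end{proof}

\begin{lem}\label{lem:liouville}
Suppose that two pullbacks have the form $g_k=e^{s_k}\underline g$, $k=1,2$, with $s_k\in\cS$ and the same holomorphic function $\underline g\not\equiv0$. Then $g_1=tg_2$ for a constant $t>0$.
\end{lem}

\begin{proof}
Let $t$ be a median of the positive function $e^{s_1(x)-s_2(x)}$ on $[0,1]$, and put $w:=e^{s_1}-te^{s_2}$. Since $w\underline g=g_1-tg_2$ is a pullback, $|\db w|=\rho|w|$ almost everywhere in $\HH$. As $w\in W^{1,1}_{\mathrm{loc}}(\C)$ is symmetric, we get $\db w=\alpha w$ on $\C$ for a symmetric $\alpha\in L^2(\C)$.

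Let $s$ be given by \eqref{eq:cauchy}. By Lemma \ref{lem:sim}, used in the charts $z$ and $-1/z$, the function $e^{-s}w$ is holomorphic on the sphere. It is thus a constant, which is real by symmetry. If this constant were nonzero, $w$ would have one strict sign almost everywhere on $\R$, contrary to the choice of $t$.
\end{proof}

\subsection{Reflection across the Boundary}

\begin{prop}\label{prop:reflect}
Let $A\subset\R$ be finite, and let $f\not\equiv0$ be massive holomorphic. Suppose that $h$ is bounded and extends continuously to $(\R\cup\{\infty\})\setminus A$, with locally constant values. Then $g=e^s\underline g$, with $s\in\cS$ and $\underline g$ holomorphic in $\HH$, where
\begin{equation}\label{eq:rational}
R(z):=\underline g(z)^2=\frac{p(z)}{\prod_{x\in A}(z-x)}
\end{equation}
for a nonzero real polynomial $p$ of degree at most $|A|-2$. Moreover, $\im s(x+iy)\to0$ as $y\downarrow0$, uniformly in $x$.
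\end{prop}

\begin{proof}
Put $\alpha:=\db g/g$ in $\HH$, with $\alpha:=0$ at the zeros of $g$, and extend $\alpha$ symmetrically. Then $|\alpha|\le\rho$ in $\HH$. Define $s$ by \eqref{eq:cauchy}. By Lemma \ref{lem:sim}, $\underline g:=e^{-s}g$ is holomorphic in $\HH$.

\emph{Step 1: a barrier.} Fix $r_0\le1$ with $4\varepsilon(r_0)\le\frac18$. Let $x_0\in\R$ and $r\le r_0$ be such that $[x_0-r,x_0+r]$ avoids $A$. On the rectangle $|x-x_0|<r$, $0<y<r$, put $t:=y/r$ and
\[
V:=32\,t^{3/4}+(x-x_0)^2/r^2 .
\]
By \eqref{eq:eps},
\[
r^2\big(\Delta V+4\rho|\nabla V|\big)\le-6t^{-5/4}+2+\frac1{8t}\big(24t^{-1/4}+2\big)<0 .
\]
Let $M:=\osc_\HH h>0$. At a critical point of $\pm(h-h(x_0))-MV$ we have $|\nabla h|=M|\nabla V|$, so the Laplacian of this function is positive there by \eqref{eq:pb}. It therefore has no interior maximum. It is nonpositive on the boundary of the rectangle, and hence inside. In particular,
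\begin{equation}\label{eq:barrier}
|h(x_0+iy)-h(x_0)|\le32M(y/r)^{3/4}\qquad(y>0),
\end{equation}
the case $y\ge r$ being trivial.

In the disc $B_{y/2}(z)$, $h$ solves a linear equation $\Delta h+\mathbf b\cdot\nabla h=0$ with $|\mathbf b|\le\rC/y$. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} and the Sobolev embedding, rescaled to this disc, give $|\nabla h(z)|\le\rC y^{-1}\osc_{B_{y/2}(z)}h$. With $\ell(z):=\min(1,\dist(z,A))$, we obtain
\begin{equation}\label{eq:grad}
|g(z)|^2=|\nabla h(z)|\le\rC\,\ell(z)^{-3/4}y^{-1/4}.
\end{equation}
Indeed, if $y\ge\ell(z)/10$ we bound the oscillation by $M$, and otherwise we use \eqref{eq:barrier} with $r=r_0\ell(z)/2$.

\emph{Step 2: reflection.} Extend $G:=g^2$ symmetrically to $\C$. By \eqref{eq:grad},
\[
G\in L^3_{\mathrm{loc}}(\C\setminus A)\cap L^{3/2}_{\mathrm{loc}}(\C).
\]
Off the real line, $\db G=2\alpha G$. We claim that this holds in distributions near every $x_0\in\R\setminus A$. There $G=2i\partial\tilde h$, where $\tilde h$ is the odd extension of $h-h(x_0)$. So we must show that the distributional Laplacian of $\tilde h$ equals its pointwise Laplacian, which is integrable near $x_0$ because $\alpha G$ is. Both are odd in $y$, so it suffices to use test functions $\phi$ that are odd in $y$. In Green's formula on $\{y>y_0\}$, the boundary term is then at most
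\[
\int_{y=y_0}\big(|\tilde h|\,|\phi_y|+|\phi|\,|\tilde h_y|\big)dx=O(y_0^{3/4})
\]
by \eqref{eq:barrier} and \eqref{eq:grad}. Letting $y_0\downarrow0$ proves the claim.

By Lemma \ref{lem:sim}, the symmetric function $R=e^{-2s}G$ is holomorphic in $\C\setminus A$. It is integrable near $A$ by H\"older's inequality, so it has at most simple poles there. The same local argument in the chart $-1/z$ shows that the differential $R(z)dz$ is holomorphic at $\infty$, that is, $R(z)=O(|z|^{-2})$. This proves \eqref{eq:rational}.

\emph{Step 3: the phase.} Since $2i\im s(z)=s(z)-s(\bar z)$, formula \eqref{eq:cauchy} gives
\[
|\im s(z)|\le\frac1\pi\iint_\C|\alpha(\zeta)|\,\frac{y}{|\zeta-z||\zeta-\bar z|}\,d^2\zeta .
\]
By \eqref{eq:eps}, the discs of radius $y/2$ about $z$ and $\bar z$ contribute $O(\varepsilon(2y))$. The kernel has $L^2$ norm $O(1)$ outside these discs, and $O(\sqrt y)$ on $\{|\im\zeta|>2\sqrt y\}$. By Cauchy--Schwarz, the rest of the integral is $O(\varepsilon(\sqrt y)+\sqrt y)$.
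\end{proof}

\begin{cor}\label{cor:sign}
In the setting of Proposition \ref{prop:reflect}, the following hold.
\begin{enumerate}
\item For almost every $x\in\R$, the limit $g(x):=\lim_{y\downarrow0}g(x+iy)$ exists, and $g(x)^2$ is a nonzero real number with the sign of $R(x)$.
\item If $x_0\in\R\setminus A$ and $R(x_0)\ne0$, then $h-h(x_0)$ has the strict sign of $R(x_0)$ at all points of $\HH$ near $x_0$.
\end{enumerate}
Hence, on an arc disjoint from $A$, the sign condition is equivalent to $R\ge0$ if the arc is free, and to $R\le0$ if it is wired.
\end{cor}

\begin{proof}
For (1), $s(x)$ is real and $\underline g$ is a continuous square root of $R$. For (2), since $\im s\to0$, the derivative $h_y=\re(e^{2s}R)$ has the sign of $R(x_0)$ near $x_0$; now integrate in $y$. The last claim follows from (2), because $R$ has finitely many zeros and the set of boundary points at which the sign condition holds is closed in the arc.
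\end{proof}

\section{Discrete Regularity Theory}\label{sec:reg}

\subsection{Pointwise Estimates}

The estimates of this section rest on the following lemma. The inequality $\sum I_j\ge0$ is the one behind \cite[Proposition 3.6]{CS12}.

\begin{lem}\label{lem:star}
Let $t_0<\dots<t_n=t_0+\pi$, with $\theta_j:=t_j-t_{j-1}\in[\eta,\frac\pi2-\eta]$. Let $X_0,\dots,X_n$ be real, with $X_n=-X_0$. For $1\le j\le n$, define $G_j\in\C$ and $I_j\in\R$ by
\[
\re(e^{it_{j-1}}G_j)=X_{j-1},\qquad\re(e^{it_j}G_j)=X_j,\qquad I_j:=\tan\theta_j\,\big(|G_j|^2-X_{j-1}^2-X_j^2\big),
\]
and put $G_{n+1}:=G_1$. Then, with $\rc=\rc(\eta)$,
\[
\sum_jI_j=\sum_j\im\big(\overline{G_j}G_{j+1}\big)\ge\rc\sum_j|G_{j+1}-G_j|^2,\qquad\max_jI_j\ge\rc\sum_jX_j^2 .
\]
\end{lem}

\begin{proof}
Put $\psi(t):=\re(e^{it}G_j)$ on $[t_{j-1},t_j]$. This extends to a continuous function with $\psi(t+\pi)=-\psi(t)$. On the $j$th interval we have $2\psi^2=|G_j|^2+\re(e^{2it}G_j^2)$ and $(\psi\psi')'=\psi'^2-\psi^2=-\re(e^{2it}G_j^2)$. Therefore
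\begin{equation}\label{eq:Ij}
I_j=-\sin\theta_j\,\re\big(e^{i(t_{j-1}+t_j)}G_j^2\big)=\int_{t_{j-1}}^{t_j}(\psi'^2-\psi^2)\,dt=\big[\psi\psi'\big]_{t_{j-1}}^{t_j}.
\end{equation}
The numbers $e^{it_j}G_j$ and $e^{it_j}G_{j+1}$ have the same real part $X_j$. So at $t_j$ the function $\psi\psi'$ drops by $X_j\im[e^{it_j}(G_{j+1}-G_j)]=\im(\overline{G_j}G_{j+1})$. Summing gives the identity.

The Fourier series of $\psi$ has only odd frequencies. Hence $\sum I_j=\int_0^\pi(\psi'^2-\psi^2)\,dt\ge0$, which is Wirtinger's inequality. Equality holds only if $\psi(t)=\re(e^{it}G)$ for some $G$, that is, if all $G_j$ are equal. The inequality to be proved is homogeneous, and both of its sides are unchanged when a constant is added to all $G_j$. So we may assume $G_1=0$ and $\sum|G_{j+1}-G_j|^2=1$. As $n\le\pi/\eta$ and the angles range over a compact set, it follows by compactness.

Finally, suppose that no $I_j$ is positive. Then all $I_j$ vanish, and all $G_j$ equal some $G$. Since $0<t_2-t_0<\pi$, formula \eqref{eq:Ij} for $j=1,2$ forces $G=0$. Compactness gives the last inequality.
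\end{proof}

Let $v$ be an interior vertex of $\Od$. Put $\sigma:=1$ if $v$ is primal and $\sigma:=-1$ if it is dual. List the corners at $v$ counterclockwise as $\xi_0,\dots,\xi_n=\xi_0$, with other endpoints $w_j$. Let $z_j$ be the tile between $\xi_{j-1}$ and $\xi_j$, and let $\theta_j$ be its half-angle at $v$. Define conductances $\tau_j$ and neighbours $v_j$ by
\[
\tau_j:=\begin{cases}\tan\theta_j&\text{if $z_j$ is a full rhombus},\\2\tan(\theta_j/2)&\text{if $z_j$ is a half-rhombus},\end{cases}\qquad\tau_j(v_j-v)=-i(w_j-w_{j-1}).
\]
In a full rhombus, $v_j$ is the vertex opposite to $v$. For a half-rhombus, $v_j$ is a \emph{ghost} vertex attached to that tile, at which we give $H$ the boundary value $H(w_j)$. In both cases $\rc\delta\le|v_j-v|\le2\delta$. Put
\[
\Delta^\delta U(v):=\delta^{-2}\sum_j\tau_j\big(U(v_j)-U(v)\big),\qquad|F|_v^2:=\sum_j|F(\xi_j)|^2 .
\]
Since $\sum_j\tau_j(v_j-v)=0$, we have $\Delta^\delta|\cdot-z_0|^2\ge\rc$ for every $z_0$, and $|\Delta^\delta\phi|\le\rC\|\phi\|_{C^2}$ for smooth $\phi$.

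\begin{prop}\label{prop:point}
For an admissible $F$ and an interior vertex $v$,
\begin{equation}\label{eq:sub}
\sigma\Delta^\delta H(v)\ge-\rC|F|_v^2,\qquad\max_j\sigma\big(H(v_j)-H(v)\big)\ge\rc\,\delta|F|_v^2 .
\end{equation}
If all $z_j$ are full rhombi, then $|F|_v$ is comparable to $\max_j|F(z_j)|$, and
\begin{gather}
\rc\sum_j|F(z_{j+1})-F(z_j)|^2\le\sum_j\im\big[\overline{F(z_j)}F(z_{j+1})\big]+\rC\delta^2|F|_v^2,\label{eq:jac}\\
H(v_j)-H(v)=\im\big[F(z_j)^2(v_j-v)\big]+O(\delta^2|F|_v^2).\label{eq:dH}
\end{gather}
The constants do not depend on $F$ or $v$.
\end{prop}

\begin{proof}
Choose $t_j$ with $e^{2it_j}=i\nu_{\xi_j}$ and $t_j-t_{j-1}=\theta_j$, and apply Lemma \ref{lem:star} to $X_j:=e^{it_j}F(\xi_j)$. If $z_j$ is a full rhombus, then by \eqref{eq:theta} and \eqref{eq:shol} the value $F(z_j)$ solves an $O(\delta)$ perturbation of the uniformly invertible system that defines $G_j$. Together with \eqref{eq:H} and \eqref{eq:pyth}, this gives
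\[
F(z_j)=G_j+O(\delta|F|_v),\qquad\sigma\big(H(v_j)-H(v)\big)=2\delta\big(|F(z_j)|^2-X_{j-1}^2-X_j^2\big).
\]
If $z_j$ is a half-rhombus, then $X_{j-1}=X_j$ by \eqref{eq:half}. So $|G_j|=|X_j|/\cos(\theta_j/2)$ and $I_j=-\tau_jX_j^2$, while $\sigma(H(v_j)-H(v))=-2\delta X_j^2$. In both cases,
\begin{equation}\label{eq:HI}
\sigma\tau_j\big(H(v_j)-H(v)\big)=2\delta I_j+O(\delta^2|F|_v^2).
\end{equation}
The lemma now gives \eqref{eq:sub}. For a full rhombus, $2\delta\cos\theta_j\,e^{i(t_{j-1}+t_j)}=i\sigma(v_j-v)$, so \eqref{eq:Ij} and \eqref{eq:HI} give \eqref{eq:dH}.

Both $D:=\sum|G_{j+1}-G_j|^2$ and $\sum\im(\overline{G_j}G_{j+1})$ are quadratic forms in the differences $G_{j+1}-G_j$. Replacing each $G_j$ by $F(z_j)$ thus changes them by $O(\delta|F|_vD^{1/2}+\delta^2|F|_v^2)$. The lemma and Young's inequality give \eqref{eq:jac}.
\end{proof}

\begin{cor}\label{cor:max}
The function $H$ lies between its smallest and largest boundary values. If $|H|\le M$, then on either lattice $W:=(\sigma H+M+1)^2$ satisfies
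\begin{equation}\label{eq:W}
\Delta^\delta W(v)\ge\rc|F|_v^4-\rC(M)\quad\text{at every interior vertex }v.
\end{equation}
\end{cor}

\begin{proof}
Suppose that $\max H$ exceeds all boundary values. By \eqref{eq:H} it is attained at a primal vertex $v$, which must be interior. Then $|F|_v=0$ by \eqref{eq:sub}, so by \eqref{eq:HI} all $v_j$ are interior maximum points as well. This is impossible in a finite domain. For the minimum, use dual vertices. Next, by \eqref{eq:sub},
\[
\Delta^\delta W(v)=2W(v)^{1/2}\,\sigma\Delta^\delta H(v)+\delta^{-2}\sum_j\tau_j\big(H(v_j)-H(v)\big)^2\ge-\rC(M)|F|_v^2+\rc|F|_v^4,
\]
which implies \eqref{eq:W}.
\end{proof}

\subsection{Bulk Estimates}

\begin{prop}\label{prop:bulk}
Let $F^\delta$ be admissible functions on $\Od$ with $|H^\delta|\le M$. Every sequence $\delta\downarrow0$ has a subsequence along which $F^\delta\to f$ and $H^\delta\to h$ locally uniformly in $\Omega$. The limit $f$ is massive holomorphic, and $h$ is a square integral of $f$.
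\end{prop}

\begin{proof}
We drop the superscript $\delta$ and work in a compact subset of $\Omega$, on which the constants may depend. Define $\tilde F$ to be $F$ at the centres of rhombi, and the mean of the surrounding values $F(z_j)$ at each vertex. Extend it affinely to the four triangles into which the diagonals cut each rhombus. These triangles are uniformly nondegenerate.

\emph{Step 1: an $L^4$ bound.} Multiply \eqref{eq:W} by a smooth cutoff $\phi\ge0$ and sum over primal vertices. Since $\delta^2\sum\phi\,\Delta^\delta W=\delta^2\sum W\Delta^\delta\phi=O(1)$, the functions $\tilde F$ are bounded in $L^4_{\mathrm{loc}}(\Omega)$.

\emph{Step 2: H\"older continuity.} For a corner $\xi$ with endpoints $v,v'$, let $z,z'$ be the two adjacent rhombi, in counterclockwise order around $v$. Their order around $v'$ is the opposite one. Multiply \eqref{eq:jac} by $\phi(v)^2$ and sum over all vertices, both primal and dual. For any $\zeta\in\C$, the first term on the right of \eqref{eq:jac} is unchanged when $F$ is replaced by $F-\zeta$. Its total contribution is therefore
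\[
\sum_\xi\big(\phi(v)^2-\phi(v')^2\big)\im\Big[\overline{(F(z)-\zeta)}\,\big(F(z')-F(z)\big)\Big].
\]
The left side sums to $\rc\sum_\xi(\phi(v)^2+\phi(v')^2)|F(z')-F(z)|^2$. By Young's inequality,
\[
\sum_\xi\big(\phi(v)^2+\phi(v')^2\big)|F(z')-F(z)|^2\le\rC\sum_\xi|\phi(v)-\phi(v')|^2|F(z)-\zeta|^2+\rC\delta^2\sum_v\phi(v)^2|F|_v^2 .
\]
Consider concentric discs $B_r$, and put $\cE(r):=\iint_{B_r}|\nabla\tilde F|^2$. For $r\ge\rC\delta$, take $\phi=1$ on $B_{4r/3}$ and $\phi=0$ outside $B_{5r/3}$, with $|\nabla\phi|\le\rC/r$. The last sum is then at most $\rC\iint_{B_{2r}}|\tilde F|^2\le\rC r$, by Step 1 and Cauchy--Schwarz. Hence
\[
\cE(r)\le\frac{\rC}{r^2}\iint_{B_{2r}\setminus B_r}|\tilde F-\zeta|^2+\rC r .
\]
With $\zeta=0$, this bounds $\cE(r_0)$ for a fixed small $r_0$. With $\zeta$ the mean of $\tilde F$ over the annulus, Poincar\'e's inequality gives $\cE(r)\le\rC\,(\cE(2r)-\cE(r))+\rC r$, so that
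\[
\cE(r)\le\frac{\rC}{\rC+1}\,\cE(2r)+r .
\]
By iteration, $\cE(r)\le\rC r^{2\beta}$ for some $\beta\in(0,\frac12)$ and all $\rC\delta\le r\le r_0$. The bound extends to smaller $r$, because $\nabla\tilde F$ is constant on triangles of area at least $\rc\delta^2$. By Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT}, $\tilde F$ is locally $\beta$-H\"older, uniformly in $\delta$. With Step 1 and Arzel\`a--Ascoli, we obtain a continuous subsequential limit $f$.

\emph{Step 3: the equation.} Let $e_\xi=\pm\delta\nu_\xi$ be the sides of a rhombus $z$, oriented counterclockwise; opposite sides carry the same sign. With $\vartheta:=\hat\theta_z-\bar\theta_z$ we have $\hat\nu_{\xi,z}=e^{\mp i\vartheta}\nu_\xi$, so \eqref{eq:shol} reads
\[
2F(\xi)e_\xi=e^{\mp i\vartheta/2}F(z)\,e_\xi\mp i\delta e^{\pm i\vartheta/2}\,\overline{F(z)} .
\]
Evaluate a test function $\phi$ at the midpoints of the sides, and expand it around $z$. The area of the rhombus is $\delta^2\sin2\bar\theta_z$, so \eqref{eq:theta} gives
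\[
\sum_{\xi\subset\partial z}\phi(\xi)F(\xi)e_\xi=\delta^2\sin2\bar\theta_z\,\Big[iF(z)\,\db\phi(z)+m\phi(z)\overline{F(z)}\Big]+o(\delta^2).
\]
The left sides cancel when summed over $z$. In the limit, $\iint(if\db\phi+m\phi\bar f)=0$, which means $\db f+im\bar f=0$.

Finally, pass to a subsequence along which $H$ converges at one point. By the angle bound, any fixed segment is followed within $O(\delta)$ by a path of $O(1/\delta)$ primal edges. Summing \eqref{eq:dH} along such paths shows that $H$ converges to a square integral of $f$ on primal vertices. By \eqref{eq:H}, it has the same limit on dual vertices.
\end{proof}

\subsection{Boundary Estimates}\label{sec:boundary}

Consider the random walk with conductances $\tan\theta_j$ on the whole primal or dual lattice. If $r\ge\rC\delta$ and the walk starts within $2\delta$ of the circle $\partial B_{2r}(z_0)$, then with probability at least $\rc(\eta)$ it closes a loop around $z_0$ before leaving $B_{3r}(z_0)\setminus B_r(z_0)$. This is the estimate behind the weak Beurling bound; see \cite[Proposition 2.11 and its proof]{CS11}. When $z_0\notin\Od$, such a loop cannot lie in $\Od$.

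We need the walk with conductances $\tau_j$, absorbed at boundary and ghost vertices. Up to holding times, it is obtained from the previous walk by accepting each step into a half-rhombus with probability $\tau_j/\tan\theta_j=1-\tan^2(\theta_j/2)\ge\rc$, and staying put otherwise. So it is absorbed in each of the annuli above with probability at least $\rc$. Using disjoint annuli, we find $\beta_0>0$ such that
\begin{equation}\label{eq:beurling}
\mathbb P_v\big[\text{the walk reaches distance $r$ from $v$}\big]\le\rC\Big(\frac{\dist(v,\partial\Od)+\delta}r\Big)^{\beta_0}.
\end{equation}

\begin{prop}\label{prop:boundary}
In the setting of Proposition \ref{prop:bulk}, let $S^\delta$ be the boundary arc between two of the marked corners, and let $S$ be the corresponding open arc of $\partial\Omega$. If $H^\delta$ is constant on $S^\delta$ and this constant tends to $\kappa$, then $h$ extends continuously to $S$ with value $\kappa$.
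\end{prop}

\begin{proof}
Fix a point of $S$, let $z\in\Omega$ be close to it, and let $v$ be the primal or the dual vertex nearest to $z$. There is $r_0>0$, independent of $z$, such that for small $\delta$ every path in $\Od$ from $v$ to $\partial\Od\setminus S^\delta$ has diameter greater than $3r_0$. Indeed, the preimage of such a path under $\varphi_\delta$ has diameter bounded below. So Brownian motion in $\Od$ from $\varphi_\delta(0)$ hits the path with probability bounded below. By the classical Beurling estimate, this is impossible for a path of small diameter that reaches $\partial\Od$.

Let $r\le r_0$. Run the walk from $v$ until it is absorbed or reaches distance $r$. It can only be absorbed on $S^\delta$ or at the ghosts of $S^\delta$. By \eqref{eq:W}, the function $W+\rC|\cdot-v|^2$ is $\Delta^\delta$-subharmonic. Optional stopping and \eqref{eq:beurling} give, as $\delta\downarrow0$,
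\[
(\sigma h(z)+M+1)^2\le(\sigma\kappa+M+1)^2+\rC r^2+\rC\big(\dist(z,\partial\Omega)/r\big)^{\beta_0}.
\]
This holds for both signs $\sigma$, and both squared quantities are at least $1$. Hence
\[
|h(z)-\kappa|\le\rC r^2+\rC\big(\dist(z,\partial\Omega)/r\big)^{\beta_0}.
\]
Let $z$ tend to the chosen point of $S$, and then let $r\downarrow0$.
\end{proof}

\section{Continuum Observables}\label{sec:id}

We choose $\varphi:\HH\to\Omega$ so that all marked points lie in $\R$.

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
In both the 2- and the 4-point case, a continuum observable has the form \eqref{eq:fact} and is unique up to sign.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:reflect} with $A=\{a,b\}$ or $A=\{a,b,c\}$. In the first case $p$ is constant. In the second, $p$ has degree at most $1$. It vanishes at $d$, because $R\ge0$ on $(cd)$ and $R\le0$ on $(da)$ by Corollary \ref{cor:sign}. Thus $R$ is a real multiple of
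\[
\frac1{(z-a)(z-b)}\qquad\text{or}\qquad\frac{z-d}{(z-a)(z-b)(z-c)},
\]
respectively. By the Schwarz--Christoffel formula, so is $(\Phi\circ\varphi)'$. Both functions are positive on $(ab)$, so their ratio is a positive constant, which we absorb into $s$. This proves \eqref{eq:fact}. By Lemma \ref{lem:liouville}, two continuum observables differ by a real factor. The jump of $h$ at $b$ equals $1$ for both, so this factor is $\pm1$.
\end{proof}

\begin{rem}
In the 2-point case the sign condition is redundant. Without it we still have $R=\lambda(\Phi\circ\varphi)'$ with $\lambda$ real and nonzero. On a small half-circle around $a$, the angular derivative $\re[(z-a)e^{2s}R]$ of $h$ has the sign of $\lambda$, since $\im s$ is small. As $h$ goes from $0$ to $1$ along it, $\lambda>0$.
\end{rem}

\subsection{Subsequential Limits}

\begin{prop}\label{prop:limit}
Let $F^\delta$ be the 2- or the 4-point observable. Every sequence $\delta\downarrow0$ has a subsequence along which $F^\delta$ converges locally uniformly to a continuum observable. In the 4-point case, the constant in \eqref{eq:bv} is $\varkappa=\lim\varkappa(\rP^\delta)$ along this subsequence, and $0<\varkappa<1$.
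\end{prop}

\begin{proof}
By Lemma \ref{lem:bv} and Corollary \ref{cor:max}, $0\le H^\delta\le1$. In the 4-point case we may assume that $\varkappa(\rP^\delta)$ converges. Propositions \ref{prop:bulk} and \ref{prop:boundary} give a massive holomorphic limit $f$, with $0\le h\le1$ and the boundary values \eqref{eq:bv}. The sign condition is automatic on a free arc with value $0$ and on a wired arc with value $1$. It remains to check it on $(cd)$ and $(da)$ in the 4-point case.

The functions $F^\delta_\rp$ and $F^\delta+F^\delta_\rp$ are admissible. Their square integrals jump by at most $4$ at each marked corner, so they are uniformly bounded by Corollary \ref{cor:max}. Pass to a subsequence along which these functions, their square integrals and the boundary values converge. By Proposition \ref{prop:boundary}, each of the limits $f$, $f_\rp$ and $f+f_\rp$ either vanishes identically or satisfies the hypotheses of Proposition \ref{prop:reflect} with $A=\{a,b,c,d\}$. By Corollary \ref{cor:sign}(1), the boundary values $g^2$, $g_\rp^2$ and $(g+g_\rp)^2$ are real almost everywhere on $\R$. Hence so is $gg_\rp$, and
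\[
g^2g_\rp^2\ge0\quad\text{almost everywhere on }\R.
\]
By Lemma \ref{lem:bv} and Corollary \ref{cor:max}, the square integral of $f_\rp$ is nonnegative, equals $1$ on $(bc)$ and vanishes on $(cd)$. So $f_\rp\not\equiv0$, and it satisfies the sign condition on the free arc $(cd)$. Corollary \ref{cor:sign} gives $g_\rp^2>0$ almost everywhere on $(cd)$. Therefore $g^2>0$ almost everywhere on $(cd)$, and by the same corollary $h$ satisfies the sign condition there.

On the wired arc $(da)$ we argue in the same way with $F^\delta_\rd$, whose square integral takes its maximum $1$ on that arc. This gives $g^2<0$ almost everywhere on $(da)$, and with it the sign condition.

Finally, by Corollary \ref{cor:sign}(2), $h$ takes values above $\varkappa$ near $(cd)$ and values below $\varkappa$ near $(da)$. Since $0\le h\le1$, we have $0<\varkappa<1$.
\end{proof}

\end{document}
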